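# Exponentially many stable transmission channels through a lattice defect with saturable inter-site nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary scattering by $N$ sites of a discrete nonlinear Schrödinger lattice with Kerr on-site terms and a saturable inter-site nonlinearity of strength $\epsilon_n$ and saturation $\beta$. The backward transfer map is shown to be single-valued at all intensities when $\beta/\epsilon_n^2\ge 27/64$, and never to have more than $3^{N-1}$ branches (channels). Both constants are sharp for every $N$. Our main result is that, for long waves and an open set of parameters, all $3^{N-1}$ channels coexist and are asymptotically stable under the full nonlinear dynamics. Their transmission coefficients can be placed arbitrarily close to any value in $(0,1)$, while the opposite direction has a single channel. We also give an explicit defect with uniform interior that carries exponentially many well separated, spectrally stable, reflectionless channels. Finally, we derive a sign rule for instability, and determine the stability of the two additional dimer channels at small transmitted intensity.

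## I. Introduction

A short nonlinear segment without mirror symmetry, placed between linear leads, transmits differently in the two directions. Lepri and Casati [1,2] made the discrete nonlinear Schrödinger (DNLS) dimer a standard model of this effect, and saturable oligomers were treated in [3]. When the nonlinearity is purely on-site, the transmitted intensity $|T|^2$ determines the stationary state through a backward transfer map [4].

Inter-site nonlinearity was brought into this problem in [5]. Wasay and Johansson [6] then discovered that it makes the backward map multivalued. For a dimer with saturable coupling they found one or three channels. They showed that the transition occurs at $\beta/\epsilon_1^2=1/4$ in the limit $|T|\to0$, and explored finite $|T|$ numerically.

Whether several channels can actually carry a wave depends on their stability. Matching to the leads reduces the stability problem to a finite determinant [7,8], but for dimers and longer segments the conclusions have rested on numerical examples. In these examples, strongly nonlinear states with substantial transmission were typically unstable [2,3,6], as was the third channel in the multichannel regime [6].

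Here we treat the model of [6] analytically for any number of sites. We find the exact saturation threshold and the largest possible number of channels, $3^{N-1}$. We then prove that this is also the largest possible number of *stable* channels, even at nearly perfect transmission. In particular, all three channels of a dimer can be stable together.

Section II reduces the stationary problem to a real recursion, and Sec. III counts its branches. Section IV constructs two families of defects with exponentially many channels, and Sec. V compares the two directions of incidence. Stability is analyzed in Sec. VI, which ends with the main statement, Result 5. Section VII concludes. The Appendix contains the step from linear to nonlinear stability.

## II. Model

We consider

$$
i\dot A_n=V_nA_n-A_{n+1}-A_{n-1}+\gamma_n I_nA_n+\left(\frac{\epsilon_nI_{n+1}}{1+\beta I_nI_{n+1}}+\frac{\epsilon_{n-1}I_{n-1}}{1+\beta I_{n-1}I_n}\right)A_n, \tag{1}
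$$

where $I_n=|A_n|^2$, $\beta>0$ and $N\ge2$. The real coefficients $V_n,\gamma_n$ vanish outside $1\le n\le N$, and $\epsilon_n$ vanishes outside $1\le n\le N-1$.

For $0<k<\pi$ put $c=\cos k$ and $s=\sin k$. A scattering state is a solution $A_ne^{-i\omega t}$, with $\omega=-2c$, of the form

$$
A_n=R_0e^{ikn}+Re^{-ikn}\quad(n\le1),\qquad A_n=Te^{ikn}\quad(n\ge N).
$$

The *channels* at given $k$ and $|T|>0$ are these states modulo an overall phase. The transmission coefficient is $\tau=|T|^2/|R_0|^2$.

As in the on-site case [4], we use current conservation. Multiply the stationary equation by $\bar A_n$. Its imaginary part gives

$$
\bar A_nA_{n+1}=u_n+ij,\qquad j=s|T|^2,
$$

with $u_n$ real. In particular, no amplitude vanishes. Define

$$
G_n(u)=u-\frac{\epsilon_n(u^2+j^2)}{1+\beta(u^2+j^2)},\qquad h_n(I)=(V_n+2c)I+\gamma_nI^2 .
$$

The real part then gives the backward recursion

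$$
G_{n-1}(u_{n-1})=h_n(I_n)-G_n(u_n),\qquad I_{n-1}=\frac{u_{n-1}^2+j^2}{I_n}, \tag{2}
$$

for $n=N,\dots,1$, starting from $I_N=|T|^2$ and $u_N=c|T|^2$.

Conversely, each real solution of (2) defines exactly one channel through $\bar A_n=(u_n+ij)/A_{n+1}$. Since $A_0-e^{ik}A_1=(1-e^{2ik})R_0$, its incoming intensity is

$$
|R_0|^2=\frac{(u_0-cI_1)^2+(j+sI_1)^2}{4s^2I_1}. \tag{3}
$$

## III. Multiple transmission channels

At each of the $N-1$ nonlinear bonds we must solve an equation $G(u)=g$. With $B=1+\beta j^2$,

$$
(B+\beta u^2)\,[G(u)-g]=\beta u^3-(\epsilon+\beta g)u^2+Bu-(Bg+\epsilon j^2), \tag{4}
$$

so there are between one and three real solutions. Moreover,

$$
G'(u)=1-\frac{2\epsilon u}{(B+\beta u^2)^2}. \tag{5}
$$

The derivative of $u/(B+\beta u^2)^2$ is $(B-3\beta u^2)/(B+\beta u^2)^3$. For $\epsilon\ne0$, $G'$ therefore has a nondegenerate global minimum at a point with $3\beta u^2=B$, and

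$$
\min G'=1-\left(\frac{27\epsilon^2}{64\beta B^3}\right)^{1/2}.
$$

If this is nonnegative, $G$ is strictly increasing. Otherwise $G$ has exactly two critical points, and there are three simple roots precisely when $g$ lies strictly between the critical values. The middle root has $G'<0$, and we then call the bond a *middle bond*. The outer roots have $G'>0$. We have obtained the following.

**Result 1.** *The number of channels lies between $1$ and $3^{N-1}$. It equals $1$ whenever*

$$
27\max_n\epsilon_n^2\le64\beta\,(1+\beta|T|^4\sin^2k)^3 .
$$

*In particular, it equals $1$ for all $k$ and $|T|$ if $\beta/\epsilon_n^2\ge27/64$ on every nonlinear bond.*

For the dimer the threshold is sharp at any fixed $V_2$, $\gamma_2>0$ and $\epsilon_1>0$. Indeed, let $\beta/\epsilon_1^2<27/64$. At $k=0$ the local maximum of $G$ is positive, while $g=(V_2+c)|T|^2+\gamma_2|T|^4$ takes every positive value. Some $|T|$ thus gives three simple roots, and they persist for small $k>0$.

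For the value $\epsilon_1=1/2$ used in [6], multichannel transmission therefore survives up to $\beta=27/256$. The small-$|T|$ transition is at $\beta=1/16$.

## IV. Effects of saturation on the number of channels

### Critical saturation, $\beta/\epsilon_n^2\approx27/64$

Fix $\beta>0$, a number $\eta>0$, and a uniform Kerr coefficient $\gamma_n=\gamma$ with

$$
-\tfrac13<\Gamma<\tfrac23,\qquad \Gamma=\gamma/\sqrt{3\beta}. \tag{6}
$$

For $k<\pi/3$ define

$$
I_*=[\beta(4c^2-1)]^{-1/2},\qquad u_*=cI_*,\qquad \epsilon_*=\frac{(1+\beta I_*^2)^2}{2u_*},
$$

and tie the potentials to the couplings by

$$
V_n=-\gamma I_*-\frac{(\epsilon_{n-1}+\epsilon_n)I_*}{1+\beta I_*^2}+2\eta s\,\delta_{n1}. \tag{7}
$$

For any values of the $\epsilon_n$, substitution in (2) and (3) shows that at $|T|^2=I_*$ there is a *reference channel*

$$
I_n=I_*,\quad u_n=u_*\quad(1\le n\le N),\qquad u_0=(c+2\eta s)I_*,\qquad \tau=\frac1{1+\eta^2}. \tag{8}
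$$

Our choices give $3\beta u_*^2=B$ and $G_n'(u_*)=1-\epsilon_n/\epsilon_*$. We call the defect with all $\epsilon_n=\epsilon_*$ *critical*. For it, $u_*$ is a triple root on every bond. As $k\to0$,

$$
\beta I_*^2\to\tfrac13,\qquad \epsilon_*I_*\to\tfrac89,\qquad \gamma I_*\to\Gamma,\qquad \frac{G(u_*)}{I_*}\to\tfrac13,\qquad \frac{\beta}{\epsilon_*^2}\to\tfrac{27}{64}. \tag{9}
$$

We now split the triple roots one at a time, starting from the input side. Fix $k$ and $\delta>0$. We prove the following statement by induction on $m=1,\dots,N$.

> There are $\epsilon_1,\dots,\epsilon_{m-1}\in(\epsilon_*,\epsilon_*+\delta)$ and $\delta_m\in(0,\delta)$ with this property. If $I_m$, $u_m$ and (when $m<N$) $\epsilon_m$ are within $\delta_m$ of $I_*$, $u_*$ and $\epsilon_*$, then (2), started at site $m$ with $j=sI_*$, has exactly $3^{m-1}$ continuations. All use simple roots and stay within $\delta$ of (8).

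For $m=1$ this follows from continuity, because $G_0(u)=u$.

Assume it for some $m<N$. If $(I_{m+1},u_{m+1})=(I_*,u_*)$, then by (7) the equation at site $m+1$ is $G_m(u_m)=G_m(u_*)$. For $\epsilon_m>\epsilon_*$ it has three simple roots, since $G_m'(u_*)<0$. As $\epsilon_m\downarrow\epsilon_*$, the cubic (4) tends to $\beta(u-u_*)^3$.

We can therefore fix $\epsilon_m\in(\epsilon_*,\epsilon_*+\delta_m)$ so that all three resulting pairs $(I_m,u_m)$ lie within $\delta_m$ of $(I_*,u_*)$. The roots are simple, so this remains true under sufficiently small changes of the data at site $m+1$. That defines $\delta_{m+1}$ and completes the induction.

Taking $m=N$, we conclude that *arbitrarily close to the critical defect there are defects with exactly $3^{N-1}$ channels at $|T|^2=I_*$, all arbitrarily close to (8).* By (9), both constants in Result 1 are sharp for every $N$.

### Low saturation, $\beta=4$ and $\epsilon_n=65/12$

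The preceding channels lie close together. Well separated ones can be built from compact excitations, which nonlinear coupling is known to allow in other lattice models [9].

Take $|T|=1$. At $k=0$,

$$
G(1)=G(\tfrac13)=-\tfrac1{12},\qquad G'(1)=\tfrac{17}{30},\qquad G'(\tfrac13)=-\tfrac{19}{26}. \tag{10}
$$

For small $k$, put $g=G(c)$. The implicit function theorem gives a root $u_d$ of $G(u_d)=g$ near $1/3$. Set

$$
I_d=u_d^2+s^2,\qquad \gamma_n=\gamma=-\frac{2g}{I_d},\qquad V_n=-2c-\gamma(1+I_d)+(c-g)(\delta_{n1}+\delta_{nN}). \tag{11}
$$

These values do not depend on $N$. As $k\to0$ we have $I_d\to1/9$ and $\gamma\to3/2$, while $V_n\to-11/3$ in the interior and $V_n\to-31/12$ at the ends.

By construction, $h_n(1)=h_n(I_d)=2g$ in the interior and $h_n(1)=g+c$ at the ends. Choose any set of pairwise nonadjacent interior sites. Give these sites intensity $I_d$, and give the bonds touching them the value $u_d$. Everywhere else put $I_n=1$ and $u_n=c$.

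Every such pattern solves (2), and (3) gives $\tau=1$. The number of patterns is the Fibonacci number $F_N$, with $F_1=F_2=1$. Each dark site contributes two middle bonds.

## V. Asymmetric multi-channel transmission

We return to the critical defect, with $k$ small, and first examine its response to a change $|T|^2=I_*+\xi$. Write $d_n=u_n-u_*$, and let $x\asymp y$ mean that $x/y$ stays between two positive constants.

The current changes by $s\xi$, and $\partial G/\partial j=O(s)$. Hence $G(u_*+d)$ differs from its reference value by

$$
b\,d^3\,[1+O(d)]+O(s^2\xi),
$$

where $b$ has a positive limit as $k\to0$. By (9), $h_n'(I_*)\to\frac23+\Gamma$ in the interior, and $h_n'(I_*)-c\to\frac13+\Gamma$ at the ends. Both limits are positive.

The equation at site $N$ thus gives $d_{N-1}^3\asymp\xi$. Suppose that $\xi$ and $I_{n+1}-I_*$ are $O(d_n^3)$. Then (2) gives $I_n-I_*=2c\,d_n+O(d_n^2)$, and for $n\ge2$,

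$$
d_{n-1}^3\asymp d_n. \tag{12}
$$

This restores the supposition at the next bond, so (12) holds throughout the defect. The constants are uniform for small $k$.

By (3), the leading change in $|R_0|^2$ is $[\eta(h_1'-c)/s-\eta^2](I_1-I_*)$, and the bracket is positive for small $k$. At fixed small $k$, therefore,

$$
|T|^2-I_*\asymp\left[\,|R_0|^2-(1+\eta^2)I_*\right]^{3^{N-1}}. \tag{13}
$$

The critical defect is an intensity stabilizer whose order of flatness triples with each added site.

Now reverse the direction of incidence, keeping $|T|^2=I_*$. After the sites are relabeled, the term $2\eta s$ in (7) sits at site $N$. The first step gives $d_{N-1}^3\asymp\eta s$, and (12) holds as before. For small $k$ it follows that $d_n>0$ on every nonlinear bond.

Each cubic (4) then has one simple real root and two nonreal roots, and this persists under small changes of the parameters. Taking $\delta$ small in Sec. IV, we obtain defects with *$3^{N-1}$ channels in one direction and exactly one in the other*.

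## VI. Stability analysis

Write a perturbed solution as $(A_n+\chi_n(t))e^{-i\omega t}$. Identify $\mathbb C$ with $\mathbb R^2$, and let $J$ be the matrix of multiplication by $i$. The linearized equation is $J\dot\chi=H\chi$, where $H$ is bounded, real and symmetric. Its blocks are

$$
\begin{aligned}
H_{n+1,n}&=H_{n,n+1}^{\mathsf T}=-1+\frac{2\epsilon_nA_{n+1}A_n^{\mathsf T}}{(1+\beta I_nI_{n+1})^2},\\
H_{nn}&=V_n+2c+\gamma_n(I_n+2A_nA_n^{\mathsf T})+\sum_{m=n\pm1}\epsilon_{\min(n,m)}\left[\frac{I_m}{1+\beta I_nI_m}-\frac{2\beta I_m^2A_nA_n^{\mathsf T}}{(1+\beta I_nI_m)^2}\right].
\end{aligned}\tag{14}
$$

The essential spectrum of $-JH$ is imaginary. We use two notions of stability.

- A channel is *spectrally stable* if $H\Psi=\lambda J\Psi$ has no nonzero $\ell^2$ solution with $\operatorname{Re}\lambda>0$.
- It is *asymptotically stable* if every sufficiently small $\chi(0)\in\ell^2$ gives a solution of the nonlinear equation (1) with $\sup_{t\ge0}\|\chi(t)\|\le C\|\chi(0)\|$ and $\chi_n(t)\to0$ for every $n$.

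We eliminate the leads as in [7,8]. For a complexified vector $(x,y)$, put $a=x+iy$ and $b=x-iy$. In the leads these components decay by factors $z$ and $w$ per site, where

$$
z+z^{-1}=2c-i\lambda,\qquad w+w^{-1}=2c+i\lambda,\qquad |z|,|w|<1 .
$$

Both factors extend continuously to $\operatorname{Re}\lambda=0$, with $z=\bar w=e^{ik}$ at $\lambda=0$.

Let $Z$ multiply $a$ by $z$ and $b$ by $w$. Let $H_S$ be the restriction of $H$ to the defect, and let $P$ project on sites $1$ and $N$. The unstable eigenvalues are the zeros in $\operatorname{Re}\lambda>0$ of

$$
D(\lambda)=\det M(\lambda),\qquad M(\lambda)=H_S-ZP-\lambda J .
$$

We have $D(\bar\lambda)=\overline{D(\lambda)}$, and $D\sim\lambda^{2N}$ at infinity. The Appendix proves that

$$
D(\lambda)\neq0\quad\text{for all }\operatorname{Re}\lambda\ge0 \tag{15}
$$

implies asymptotic stability. By continuity and compactness, (15) persists under small changes of the parameters and the state.

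We also use the standard fact that an unstable eigenvector has zero energy. In the identity $\langle\Psi,H\Psi\rangle=\lambda\langle\Psi,J\Psi\rangle$, the first bracket is real and the second is imaginary. Hence both vanish when $\operatorname{Re}\lambda>0$.

If $-\sigma\le H\le\Lambda$ with $\sigma,\Lambda\ge0$, then $(H+\sigma)(\Lambda-H)\ge0$. Evaluating this on $\Psi$ and using $\|H\Psi\|=|\lambda|\|\Psi\|$ gives

$$
|\lambda|^2\le\sigma\Lambda. \tag{16}
$$

### A sign rule

Comparing the signs of a characteristic function at zero and infinity is a familiar way to detect instability [10]. Here $D(0)$ can be evaluated exactly.

Substitute $A_{N+1}=e^{ik}A_N$ and $A_0=e^{ik}A_1+S$, where $S=(1-e^{2ik})R_0$. The stationary equations become $f_1=S$ and $f_2=\dots=f_N=0$, and $D(0)$ is the real Jacobian of $(A_1,\dots,A_N)\mapsto(f_1,\dots,f_N)$.

The submatrix $\partial(f_2,\dots,f_N)/\partial(A_1,\dots,A_{N-1})$ is block triangular. By (14) and (5), its diagonal blocks have determinants $G_n'(u_n)$.

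Suppose these are nonzero. The Schur complement is then the derivative of $A_N\mapsto S$ along the branch. This map commutes with phase rotations, so its Jacobian is $d|S|^2/d|A_N|^2$. Permuting $2\times2$ blocks introduces no sign, and therefore

$$
D(0)=4s^2\,\frac{d|R_0|^2}{d|T|^2}\prod_{n=1}^{N-1}G_n'(u_n). \tag{17}
$$

If $D(0)<0$, then $D$ has a positive zero. Also, $|R_0|^2=|T|^2+|R|^2$, so the slope in (17) equals $1$ when $R=0$. This proves the following.

**Result 2.** *A channel with all $G_n'(u_n)\neq0$ and with $m$ middle bonds has a real unstable eigenvalue if $(-1)^m\,d|R_0|^2/d|T|^2<0$. In particular, such a channel is unstable if it is reflectionless and $m$ is odd.*

Thus a point of perfect transmission on the second dimer channel is always unstable.

### The dimer at small transmitted intensity

Let $N=2$, $\epsilon_1>0$, $\gamma_1>0$ and $\beta/\epsilon_1^2<1/4$. As $|T|\to0$, the second and third roots tend to the solutions $u_-<u_+$ of $\beta u^2-\epsilon_1u+1=0$.

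On both branches $u_1$ is analytic in $|T|^2$, and $I_1\sim u_\pm^2/|T|^2$. By (3), $|R_0|^2\sim\gamma_1^2I_1^3/(4s^2)$ has a pole at $|T|^2=0$, so its slope is negative. Result 2 shows that the third channel is unstable.

On the second channel $\beta u_-^2<1$, because $\beta u_-u_+=1$. In (14) the off-diagonal blocks remain bounded. The least eigenvalues of the two diagonal blocks grow as

$$
\gamma_1I_1\qquad\text{and}\qquad \epsilon_1I_1\frac{1-\beta u_-^2}{(1+\beta u_-^2)^2}.
$$

Hence $H_S>6$ for small $|T|$, and $M(\lambda)$ is invertible for $|\lambda|\le5$.

For $|\lambda|>5$ we have $|z|,|w|<1/2$. The lead part $\Psi_L$ of an eigenvector is then smaller in norm than its defect part $\Psi_S$, so

$$
\langle\Psi,H\Psi\rangle>6\|\Psi_S\|^2-2\|\Psi_S\|\|\Psi_L\|-4\|\Psi_L\|^2\ge0 .
$$

This excludes an unstable eigenvalue.

**Result 3.** *Let $N=2$, $\epsilon_1,\gamma_1>0$ and $\beta/\epsilon_1^2<1/4$, with $V_1,V_2,\gamma_2,k$ arbitrary. For sufficiently small $|T|$, the second channel is spectrally stable and the third is unstable.*

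This establishes, for small $|T|$, the pattern seen numerically in [6].

### Long waves

Both families of Sec. IV satisfy

$$
I_1=I_N=|T|^2,\qquad u_0=(c+2\eta s)|T|^2,
$$

with $\eta>0$ for the critical defect and $\eta=0$ at low saturation. With a suitable overall phase, their parameters and the amplitudes $A_1,\dots,A_N$ are within $O(k)$ of limits in which all $A_n>0$.

At $k=0$, the matrix $M(0)=H_S-P$ linearizes the defect equations under the boundary conditions $A_0=A_1$ and $A_{N+1}=A_N$. Put $\chi_n=A_n(\rho_n+i\phi_n)$. The first variations of the intensity, the bond variable and the bond current are then

$$
2I_n\rho_n,\qquad u_n(\rho_n+\rho_{n+1}),\qquad u_n(\phi_{n+1}-\phi_n).
$$

We vary (2) and the current balance, using $I_nh_n'=h_n+\gamma_nI_n^2$ and $h_n=G_{n-1}+G_n$. This gives

$$
\chi^{\mathsf T}(H_S-P)\chi=Q(\rho)+\sum_{n=1}^{N-1}u_n(\phi_{n+1}-\phi_n)^2,
$$

$$
Q(\rho)=\sum_{n=1}^N2\gamma_nI_n^2\rho_n^2+\sum_{n=1}^{N-1}\left[2G_n(\rho_n^2+\rho_{n+1}^2)-u_nG_n'(\rho_n+\rho_{n+1})^2\right], \tag{18}
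$$

with $G_n$ and $G_n'$ evaluated at $u_n$.

Assume that $Q$ is positive definite. The rest of the lattice adds the squares $|\chi_{n+1}-\chi_n|^2$, for $n\le0$ and $n\ge N$, to the quadratic form. Thus $H\ge0$ at $k=0$, and $H\ge-O(k)$ for small $k$. By (16), every unstable eigenvalue is $O(\sqrt k)$.

It remains to examine small $\lambda$. Define

$$
\kappa=\sqrt{2-2c},\qquad r=\sqrt{|\lambda|+\kappa^2},\qquad \zeta_\pm=\sqrt{-\kappa^2\mp i\lambda},
$$

where the roots $\zeta_\pm$ have positive real part for $\operatorname{Re}\lambda>0$ and are extended by continuity. Then

$$
z=1-\zeta_++O(r^2),\qquad w=1-\zeta_-+O(r^2).
$$

The matrix $M$ is within $O(r)$ of its symmetric value at $\lambda=k=0$, whose kernel is spanned by $iA$. Phase invariance gives $H(iA)=0$ site by site. On the defect, this yields the exact identity

$$
(iA)^{\mathsf T}M\,(iA)=u_0+u_N-\tfrac12(z+w)(I_1+I_N)=|T|^2(2c+2\eta s-z-w).
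$$

Decompose along $iA$ and its orthogonal complement. The complementary block is uniformly invertible, and the off-diagonal blocks are $O(r)$. For small $r$, $D$ is therefore a nonvanishing factor times

$$
\Phi+O(r^2),\qquad \Phi=\zeta_++\zeta_-+2\eta\kappa. \tag{19}
$$

The function $\Phi$ is homogeneous of degree one under $(\lambda,\kappa)\to(p^2\lambda,p\kappa)$.

*Case $\eta>0$.* At a zero of $\Phi$, taking real parts forces $\kappa=0$. Then $\zeta_+=-\zeta_-$, and squaring gives $\lambda=0$. By homogeneity and compactness, $|\Phi|\ge\mathrm{const}\cdot r$. So $D\neq0$ for small $r>0$.

*Case $\eta=0$.* Now $\Phi$ vanishes only at $\lambda=0$, and the same bound holds for $|\lambda|\ge\kappa^2/2$. In the disc $|\lambda|\le\kappa^2/2$, the expansion (19) continues analytically, with $\zeta_\pm=\mp i\kappa\sqrt{1\pm i\lambda/\kappa^2}$.

In this disc $\Phi$ has only the simple zero $\lambda=0$, and $|\Phi|\ge\mathrm{const}\cdot\kappa$ on the boundary. By Rouché's theorem, $D$ has exactly one zero there. That zero is simple, and it is real by conjugation symmetry.

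If $\prod G_n'>0$, then $D(0)>0$ by (17). The zero cannot be positive, for it would be the only sign change of $D$ between $0$ and $+\infty$.

We have proved the following criterion.

> *Suppose $Q$ is positive definite, and either $\eta>0$, or $\eta=0$ and $\prod G_n'>0$. Then for all small $k>0$ the channel is spectrally stable. Moreover, $D$ has no zeros in a half-disc $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le\lambda_0\}$ whose radius is independent of $k$.*

### Low saturation, $\beta=4$ and $\epsilon_n=65/12$

In (18), assign half of each on-site term to each adjacent nonlinear bond. The two end sites retain a positive surplus. By (10), a bond between two sites of intensity $1$ contributes

$$
\tfrac43(\rho^2+\rho'^2)-\tfrac{17}{30}(\rho+\rho')^2\ge\tfrac15(\rho^2+\rho'^2).
$$

A bond touching a dark site, whose variable we call $\rho_d$, contributes

$$
\tfrac43\rho^2-\tfrac4{27}\rho_d^2+\tfrac{19}{78}(\rho+\rho_d)^2 .
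$$

This form has a positive $\rho^2$ coefficient and determinant $32/351>0$. Thus $Q$ is positive definite for every pattern. The number of middle bonds is even, so the criterion applies.

**Result 4.** *For every $N$ and all sufficiently small $k>0$, the defect (11) has at least $F_N$ spectrally stable channels with $|R_0|=|T|=1$ and $R=0$. Any two of these channels differ in intensity by $1-I_d\approx8/9$ at some site.*

### Critical saturation, $\beta/\epsilon_n^2\approx27/64$

Consider the reference channel of the critical defect at $k=0$. By (9) and (14), $H_S=L_+\oplus L_-$ on the real and imaginary parts of $\chi$. The two blocks are as follows.

- $L_-$ has diagonal entries $2$ and neighboring entries $-1$.
- $L_+$ is diagonal, with entries $2\Gamma+\frac53$ at the ends and $2\Gamma+\frac43$ in the interior.

Condition (6) gives

$$
L_+-P>0,\qquad L_++P<4,\qquad L_--P\ge0,\qquad L_-+P\le4. \tag{20}
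$$

The first inequality says that $Q$ is positive definite, so the long-wave criterion applies.

To obtain (15), we show that at $k=0$ the determinant has no zero in $\operatorname{Re}\lambda\ge0$ other than $\lambda=0$. Zeros with $\operatorname{Re}\lambda>0$ are excluded by (16) with $\sigma=0$. By conjugation symmetry, it suffices to take $\nu=i\lambda>0$. Then $0<w<1$, and a null vector of $M$ satisfies

$$
(L-zP)a+Kb=\nu a,\qquad Ka+(L-wP)b=-\nu b, \tag{21}
$$

where $L=(L_++L_-)/2$ and $K=(L_+-L_-)/2$.

*Case $\nu\ge4$.* Here $-1\le z<0$. Take inner products of (21) with $a$ and $b$ respectively, subtract, and keep the real part:

$$
\nu(\|a\|^2+\|b\|^2)=\langle a,(L-zP)a\rangle-\langle b,(L-wP)b\rangle .
$$

By (20), the right side is less than $4\|a\|^2$ if $a\ne0$, and is nonpositive if $a=0$. Hence $a=b=0$.

*Case $0<\nu<4$.* Here $z$ is not real. Adding the same inner products and taking the imaginary part gives $a_1=a_N=0$. The sum and difference of the equations (21) are

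$$
L_+(a+b)=\nu(a-b)+P(za+wb),\qquad L_-(a-b)=\nu(a+b)+P(za-wb).
$$

At site 1 the first equation reads $(2\Gamma+\frac53+\nu-w)b_1=0$. The coefficient is positive, so $b_1=0$.

Suppose $a$ and $b$ vanish on sites $1,\dots,n$, with $n<N$. The second equation at site $n$ gives $a_{n+1}=b_{n+1}$. If $n+1<N$, the first equation at site $n+1$ forces both to vanish. If $n+1=N$, they vanish because $a_N=0$. Thus $a=b=0$ again.

For large $|\lambda|$, $D\ne0$ uniformly in small $k$. On the remaining compact part of $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\ge\lambda_0\}$, continuity extends the absence of zeros from $k=0$ to small $k$. The long-wave criterion covers $|\lambda|\le\lambda_0$. So the reference channel satisfies (15) for all small $k>0$.

Fix such a $k$, and then choose $\delta$ in Sec. IV small enough. All $3^{N-1}$ channels inherit (15). Simplicity of the roots and (15) are both open conditions. Together with Sec. V, and with $\eta$ chosen so that $\tau_0=1/(1+\eta^2)$, this proves our main result.

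**Result 5.** *Let $N\ge2$, $\beta>0$ and $\tau_0\in(0,1)$, and let $\gamma$ satisfy (6). There is $k_0>0$ such that, for every $k\in(0,k_0)$ and every $\delta>0$, some choice of $V_n$, $\epsilon_n$ and $|T|$ has the following properties.*

1. *There are exactly $3^{N-1}$ channels for incidence from the left, which is the largest possible number.*
2. *Every one of them is asymptotically stable and has $|\tau-\tau_0|<\delta$.*
3. *There is exactly one channel for incidence from the right at the same frequency and $|T|$.*

*These properties persist under all sufficiently small changes of $V_n,\gamma_n,\epsilon_n,\beta,k$ and $|T|$. For the critical defect itself, the flat response (13) is asymptotically stable near its operating point.*

The conclusion cannot be strengthened to exactly perfect transmission. When all $3^{N-1}$ channels exist, some have exactly one middle bond. By Result 2, those cannot be both stable and reflectionless.

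## VII. Conclusions

The multivalued transmission found by Wasay and Johansson for the dimer has the exact saturation threshold $\beta/\epsilon_n^2=27/64$, independent of the length of the defect. Arbitrarily close to this threshold, $N$ sites can support $3^{N-1}$ asymptotically stable and almost transparent channels in one direction, and a single channel in the other. The instabilities seen earlier at high transmission and on the third branch thus depend on the parameter regime. The sign rule (17) identifies cases where instability is unavoidable.

Both constructions require long waves, with a bound on $k$ that may depend on $N$. The channels of Result 5 are closely spaced, and we have not estimated the size of their parameter region or basins of attraction. The channels of Result 4 are well separated, but they use the tuning (11), and only their spectral stability has been proved. It remains open whether a fixed uniform material at a fixed wave number supports exponentially many asymptotically stable channels as $N\to\infty$.

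## Appendix: From the determinant to nonlinear stability

We use the Paley–Wiener theorem for Volterra equations [11] in the following form. Let $E$ be a constant matrix and $W\in L^1(0,\infty)$ a matrix kernel, with $\det(\lambda-E-\hat W(\lambda))\ne0$ for $\operatorname{Re}\lambda\ge0$. Then the solution of $\dot Y=EY+W*Y$, $Y(0)=1$, has $Y,\dot Y\in L^1$. The equation $\dot x=Ex+W*x+f$ is solved by $x=Yx(0)+Y*f$.

Let $H_D$ be the hopping operator on $n\ge N+1$, and let $e$ be the unit vector at site $N+1$. With $U(t)=e^{-it(H_D+2c)}$, the perturbation in the right lead is exactly

$$
\chi^+(t)=U(t)\chi^+(0)+i\int_0^tU(t-t')\,e\,\chi_N(t')\,dt'. \tag{A1}
$$

The spectral density of $e$ for $H_D$ is $\sqrt{4-\varepsilon^2}/(2\pi)\le1/\pi$, for $|\varepsilon|\le2$. Plancherel's theorem and duality give the smoothing estimates (cf. [12])

$$
\int_{\mathbb R}|\langle e,U(t)v\rangle|^2dt\le2\|v\|^2,\qquad \Big\|\int_0^tU(t-t')\,e\,q(t')\,dt'\Big\|\le\sqrt2\,\|q\|_{L^2(0,t)}. \tag{A2}
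$$

The memory kernel at site $N+1$ is

$$
i\langle e,U(t)e\rangle=ie^{-2ict}\,\mathrm J_1(2t)/t,
$$

where $\mathrm J_1$ is the Bessel function. It is bounded and $O(t^{-3/2})$, hence integrable. Its Laplace transform is $z$, and that of its complex conjugate is $w$. The left lead is treated in the same way.

The restriction $x$ of $\chi$ to the defect therefore obeys

$$
\dot x=-JH_Sx+W*x+f+O(|x|^2),\qquad \hat W=JZP .
$$

Here $f$ comes from the initial data in the leads, and (A2) gives $\|f\|_{L^2}+\|f\|_{L^\infty}\le C\|\chi(0)\|$. The characteristic determinant is $D(\lambda)$, so (15) implies $Y\in L^1\cap L^\infty$.

Set $X(t)=\|x\|_{L^2(0,t)}+\|x\|_{L^\infty(0,t)}$. As long as $X\le1$, Young's inequality gives

$$
X(t)\le C\|\chi(0)\|+CX(t)^2 .
$$

For small initial data, continuity yields $X(t)\le2C\|\chi(0)\|$ throughout the interval of existence. Then (A1) and (A2) give $\|\chi(t)\|\le C'\|\chi(0)\|$. The equation for $\chi$ is Lipschitz on bounded subsets of $\ell^2$, so the solution is global.

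The functions $\chi_0,\dots,\chi_{N+1}$ lie in $L^2(0,\infty)$ and have bounded derivatives, so they tend to zero. Every $\ddot\chi_n$ is bounded, so $\chi_n\to0$ implies $\dot\chi_n\to0$. The lead equations then carry the convergence outward, one site at a time. This proves asymptotic stability.
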